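\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Theorem 1}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cat}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator*{\osc}{osc}

\title{A sharp half-space theorem for minimal graphs in $M\times\rr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a minimal graph over a domain $D$ of an arbitrary Riemannian manifold $M$. We prove that the translates of $\Sigma$ are the only properly immersed minimal hypersurfaces of $D\times\rr$ above $\Sigma$ if and only if a capacity, defined in terms of area, vanishes. In particular, the half-space theorem for ideal Scherk graphs holds for all parabolic minimal graphs. For complete graphs in $\mathbb H^2\times\rr$ the condition means that the Jacobi operator is critical. For horizontal slices we obtain the converse of the half-space theorems of Rosenberg, Schulze, and Spruck and of Ding.
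\end{abstract}

\section{Introduction}

Hoffman and Meeks \cite{HM} proved that planes are the only properly immersed minimal surfaces of $\rr^3$ contained in a half-space. This \textit{half-space theorem} fails for hyperplanes of $\rr^{n+1}$, $n\geq3$, and for horizontal slices of $\mathbb H^2\times\rr$, where catenoids have bounded height. It holds for entire minimal graphs in Nil$_3$ \cite{DMR}. Mazet \cite{Ma} proved a version for parabolic surfaces in $3$-manifolds of bounded geometry, under a sign condition on the mean curvature of the equidistant surfaces.

Menezes \cite{Me} treated a case where that sign condition fails. Let $M$ be a Hadamard surface with curvature at most a negative constant, and let $\Sigma$ be an ideal Scherk graph, that is, a minimal graph over an ideal polygonal domain $D\subset M$ with boundary values $+\infty$ and $-\infty$ on alternate sides. She showed that the translates of $\Sigma$ are the only properly immersed minimal surfaces in $D\times\rr$ that avoid $\Sigma$. An analogue for constant mean curvature is in \cite{MW}.

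More is known for slices $M\times\{0\}$ with $M$ complete. Rosenberg, Schulze, and Spruck \cite{RSS} proved the half-space theorem when $M$ is parabolic with bounded curvature, and Colombo, Magliaro, Mari, and Rigoli \cite{CMMR} needed only a lower Ricci bound. Ding \cite{D} removed the curvature hypothesis and weakened parabolicity to the vanishing of a nonlinear capacity. He showed that this condition is sharp for hypersurfaces whose mean curvature has a sign. To our knowledge, its necessity for \textit{minimal} hypersurfaces was not known. The difficulty is that graphs need not provide counterexamples, as $M=\rr^3$ shows, and that without symmetry there is no evident catenoid.

In this paper, we determine which minimal graphs satisfy a half-space theorem. Let $D$ be a connected Riemannian manifold of dimension $n\geq2$, for instance a domain of $M$, and let $\Sigma=\Graph(u)$ be a minimal graph over $D$. We say that $\Sigma$ has the \textit{upper half-space property} if every connected minimal hypersurface without boundary, properly immersed in $D\times\rr$ and lying above $\Sigma$, is a vertical translate of $\Sigma$. The \textit{lower} property is defined likewise, and corresponds to replacing $u$ by $-u$. Call $\varphi:D\to[0,1]$ \textit{admissible} for a compact set $K\subset D$ if it is Lipschitz, has compact support, and equals $1$ on $K$. Define
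$$
E(\varphi)=\int_D\Big(\sqrt{1+|\nabla(u+\varphi)|^2}-\sqrt{1+|\nabla u|^2}\Big),\qquad \capa(K)=\inf E(\varphi),
$$
the infimum being over admissible functions. For $u=0$ this is Ding's capacity.

\begin{theorem}\label{main}
For a minimal graph $\Sigma=\Graph(u)$ over $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ has the upper half-space property.
\item[(ii)] $\capa(K)=0$ for every compact set $K\subset D$.
\item[(iii)] If $w$ is smooth and bounded, and $\Graph(u+w)$ has nonpositive mean curvature for the upward normal, then $w$ is constant.
\end{enumerate}
\end{theorem}

Nothing is assumed about curvature, completeness, or $\partial D$. The first consequence extends Menezes' theorem, and does not require $S\subset D\times\rr$.

\begin{corollary}\label{par}
Let $M$ be a Riemannian manifold, and let $\Sigma$ be a parabolic minimal graph over a domain $D\subset M$, closed as a subset of $M\times\rr$. A connected, properly immersed minimal hypersurface $S$ of $M\times\rr$ that meets $D\times\rr$ and avoids $\Sigma$ is a translate of $\Sigma$. This applies to ideal Scherk graphs and to the entire graphs of conformal type $\mathbb C$ constructed in \cite{CR,GR}.
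\end{corollary}

Under curvature bounds the criterion becomes linear. Put $\nu=(1+|\nabla u|^2)^{-1/2}$. The second variation of area at $\nu\varphi$ is $\int_\Sigma\nu^2|\nabla^\Sigma\varphi|^2$. We call $\Sigma$ \textit{critical} if, for every compact $K$, this integral has infimum zero over admissible $\varphi$. This is the usual criticality of the Jacobi operator.

\begin{theorem}\label{crit}
Let $\Sigma$ be a complete minimal graph over a domain $D$ of a complete manifold $M$. Assume that either
\begin{enumerate}
\item[(a)] $M$ is a surface of bounded curvature, or
\item[(b)] $M$ has Ricci curvature bounded below and $\Sigma=M\times\{0\}$.
\end{enumerate}
Then each of the two half-space properties holds if and only if $\Sigma$ is critical. In case (b) this means that $M$ is parabolic. In case (a), if $D$ is simply connected and $\Sigma$ is not critical, there is a minimal graph over $D$ at bounded vertical distance from $\Sigma$ that is not a translate of $\Sigma$.
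\end{theorem}

We remark that parabolicity of $\Sigma$ is not necessary in general (Remark \ref{product}). When (ii) fails, the counterexample we construct for Theorem \ref{main} has infinitely many necks and is properly immersed in $D\times\rr$. We do not claim that it is embedded, or that it is proper in $M\times\rr$ when $D\neq M$. The graph in the last assertion of Theorem \ref{crit} is properly embedded in $M\times\rr$ whenever $\Sigma$ is.

\section{Preliminaries}

In this section, we fix notation and collect the facts we need about the mean curvature equation. For standard elliptic theory we refer to \cite{GT}. Mean curvature is the sum of the principal curvatures.

Let $t$ be the coordinate of $\rr$ and put $s=t-u$, so that the translates of $\Sigma$ are the level sets of $s$. We identify functions on $D$ and on $\Sigma$. With $W=1/\nu$, define for a tangent vector $q$
$$
F(q)=\sqrt{1+|\nabla u+q|^2}-W-\frac{\langle\nabla u,q\rangle}{W},\qquad A(q)=\partial_qF(q),\qquad Qw=\dv A(\nabla w).
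$$
Since $\Sigma$ is minimal, $Qw$ is the mean curvature of $\Graph(u+w)$, and $E(\varphi)=\int_DF(\nabla\varphi)$. The function $F$ is strictly convex and vanishes only at $0$. Moreover,
\begin{equation}\label{elem}
0\leq F(q)\leq\langle A(q),q\rangle,\quad |A(q)|\leq2,\quad F(q)\leq\frac{|q|^2}{2W},\quad W|A(q)|^2\leq2\langle A(q),q\rangle.
\end{equation}
To see the last two, put $W'=\sqrt{1+|\nabla u+q|^2}$ and let $N,N'$ be the upward unit normals for the gradients $\nabla u,\nabla u+q$. Then $W'\leq(W^2+W'^2)/(2W)$ and $2\langle A(q),q\rangle=(W+W')|N-N'|^2$. As $|\nabla\varphi|\leq W|\nabla^\Sigma\varphi|$, we get
\begin{equation}\label{dir}
2E(\varphi)\leq\int_D\frac{|\nabla\varphi|^2}{W}\leq\int_\Sigma|\nabla^\Sigma\varphi|^2.
\end{equation}
Finally, let $r=|\nabla^\Sigma\varphi|$ and $b=\langle\nabla^\Sigma u,\nabla^\Sigma\varphi\rangle=\nu^2\langle\nabla u,\nabla\varphi\rangle$, so that $|b|\leq r$. Then $1+|\nabla(u+\varphi)|^2=W^2(1+b)^2+r^2$, and hence
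\begin{equation}\label{intr}
F(\nabla\varphi)\,d\mathrm{vol}_D=\Big(\sqrt{(1+b)^2+\nu^2r^2}-(1+b)\Big)\,d\mathrm{vol}_\Sigma.
\end{equation}

The following gradient estimate is proved by Korevaar's method \cite{Ko}.

\begin{lemma}\label{grad}
Let $v$ be smooth on an open set $U$ of a Riemannian manifold, with $|v|\leq m$. Suppose that its graph has mean curvature $H(x,v)$, where $\partial_tH\geq0$ and $|H|+|\nabla_xH|\leq m'$ on $U\times[-m,m]$. Then $|\nabla v|\leq C(K,U,m,m')$ on each compact set $K\subset U$.
\end{lemma}

\begin{proof}
Here $N$, $\nu=\langle N,\partial_t\rangle$, $\Delta$ and $\nabla$ refer to the graph of $v$. Take $\zeta\in C_c^\infty(U,[0,1])$ equal to $1$ on $K$, and put $\psi=t-m+(2m+1)\zeta$. Over the support of $\zeta$,
$$
\Delta\nu=-\big(|\mathrm{II}|^2+\mathrm{Ric}(N,N)\big)\nu-(1-\nu^2)\partial_tH+\nu\langle\nabla_xH,N\rangle\leq C\nu.
$$
Also $|\Delta\psi|\leq C$ and $|\nabla\psi|\geq d\psi(\partial_t-\nu N)\geq1-C\nu$. For $\lambda\geq1$, the function $(e^{\lambda\psi}-1)/\nu$ has a positive maximum over $\{\zeta>0\}$. At that point $\Delta e^{\lambda\psi}\leq Ce^{\lambda\psi}$, so $\lambda^2|\nabla\psi|^2\leq C(1+\lambda)$. For a fixed large $\lambda$ this bounds $\nu$ from below there, and so bounds the maximum. Since $\psi\geq1$ over $K$, the lemma follows.
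\end{proof}

As $D$ need not have a mean convex exhaustion, we solve our equations on closed manifolds. Fix an exhaustion by relatively compact domains with $\bar D_k\subset D_{k+1}$, and functions $\eta_k\in C_c^\infty(D_{k+2},[0,1])$ equal to $1$ on $D_{k+1}$. Doubling a larger smooth domain, we embed a neighborhood of $\bar D_{k+2}$ isometrically in a closed connected Riemannian $n$-manifold $\hat D_k$. If $D$ is closed, take $D_k=\hat D_k=D$. Extend $u$ smoothly from $\bar D_{k+2}$ to $\hat D_k$, and define $F,A,Q$ there by the same formulas. Constants still solve $Qw=0$.

\begin{lemma}\label{closed}
Let $V\geq0$ be smooth on $\hat D_k$, with $V\not\equiv0$. The operator $w\mapsto Qw-Vw$ satisfies the comparison principle, and its linearizations $C^{2,\alpha}\to C^\alpha$ are invertible. For smooth $h$, the equation $Qw=V(w-h)$ has a smooth solution, and $|w|\leq\max|h|$.
\end{lemma}

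\begin{proof}
Differences and linearizations of the operator have the form $\dv(a\nabla\,\cdot)-V$ with $a$ positive definite. So the first assertions follow from the strong maximum principle and the Fredholm alternative. For the last one, replace $h$ by $\theta h$, $0\leq\theta\leq1$. Comparison with constants gives $|w|\leq\max|h|$, and Lemma \ref{grad} bounds the gradient. The De Giorgi--Nash and Schauder estimates then allow us to use the method of continuity.
\end{proof}

\section{Main Result}

In this section, we prove our main theorem, which reads as follows in the notation above.

\begin{main}
The following are equivalent: (i) $\Sigma$ has the upper half-space property; (ii) every compact set has capacity zero; (iii) every bounded smooth function with $Qw\leq0$ is constant.
\end{main}

Most of the work is to build a counterexample to (i) when (ii) fails. We join graphs over $D$, called \textit{sheets}, by small catenoidal necks. A neck is in equilibrium only when its two sheets have the same slope at its position, and we may be unable to arrange this with finitely many necks. So we balance each neck by means of further necks on its upper sheet, each leading to a new sheet. This produces an infinite tree. We keep all the necks over one small ball, with sizes bounded below, so that the sheets rise to infinity and the immersion is proper. Positive capacity is what keeps each sheet at bounded height.

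Solving modulo a cokernel and then balancing is a method of Kapouleas \cite{Kap}. The forces between necks are those of Traizet \cite{T}; see \cite{MT} for infinitely many necks in $\rr^3$, and \cite{FP} for gluing in higher dimensions.

We begin with the positions of the necks. Let $Y(x)=x/|x|^n$, a diffeomorphism of $\rr^n\setminus\{0\}$, and let $\omega$ be the area of the unit sphere. Suppose that each vertex $e$ of a rooted tree has a weight $a_e>0$ and a position $x_e\in\rr^n$. Writing $\hat e$ for the parent of $e$, define
$$
g_e^+=\sum_{e'\text{ child of }e}a_{e'}Y(x_{e'}-x_e),\qquad
g_e^-=a_{\hat e}Y(x_e-x_{\hat e})-\sum_{e'\text{ sibling of }e}a_{e'}Y(x_e-x_{e'}),
$$
with $g_e^-=0$ at the root. Up to a factor, these will be the slopes of the two sheets at the neck $e$.

\begin{claim}\label{tree}
There are a rooted tree of bounded degree, weights $a_e$ taking three values, a number $d\in(0,1)$, closed balls $U_e\subset\rr^n$, and continuous maps $x_e:\prod_{e'}U_{e'}\to B_2\subset\rr^n$ such that, for every $g=(g_e)\in\prod U_e$ and every $e$:
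\begin{enumerate}
\item the weights of the children of $e$ add up to at least $a_e+d$;
\item the positions of $e$ and of its children are at mutual distances at least $d$;
\item $B_d(g_e+g_e^--g_e^+)\subset U_e$.
\end{enumerate}
\end{claim}

\begin{proof}
We use a cube and a grid. Let $\mathcal V=\{\pm n^{-1/2}\}^n$. By symmetry, for $y\in\mathcal V$,
$$
\sum_{y'\in\mathcal V\setminus\{y\}}Y(y-y')=\gamma y,\qquad \gamma=\frac12\sum_{y'\neq y}|y-y'|^{2-n}\geq(2^n-1)2^{1-n}>1.
$$
The field $\Phi(x)=\sum_{y\in\mathcal V}Y(y-x)$ vanishes at $0$. Its differential there is a multiple of the identity, by symmetry, and has trace zero. Hence $\Phi(x)=O(|x|^2)$.

Divide $[-1,1]^n$ into $(2\ell)^n$ equal cubes, and let $\mathcal P$ be the set of their centers. For $p\in\mathcal P$ put $Y_p=(2\ell)^{-n}\sum_{p'\neq p}Y(p-p')$. Then
\begin{equation}\label{grid}
(C\ell)^{-1}\leq|Y_p|\leq C,\qquad C=C(n).
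\end{equation}
The upper bound holds because $|Y|$ is locally integrable. For the lower bound, assume $p_1>0$ and consider first components. The terms with $p_1'>p_1$ cancel with their reflections in $\{x_1=p_1\}$. The remaining terms are nonnegative. They include the $(2\ell)^{n-1}$ terms with $p'_1$ least, each of which is at least $(2\sqrt n)^{-n}$.

Take $\beta>0$ small, then $\ell$ large, and define $\delta$ by $\delta^{1-n}=\ell^{3/2}$. There are three types of vertices. The root has type I and position $0$.

\textit{Type I.} Here $a_e=\beta^{2n}$, $U_e=\bar B_{\beta^2}(0)$, and inductively $|x_e|\leq\beta$. There is one child of type II for each $y\in\mathcal V$. It is placed at $y$, except for one fixed $y_0$, whose child is placed at the point $x$ with
$$
Y(x-x_e)=Y(y_0-x_e)+g_e-\Phi(x_e).
$$
Thus $x=y_0+O(\beta^2)$. The children have weight $1$, so $g_e^+=g_e$.

\textit{Type II, with label $y$.} Here $a_e=1$. By the previous step, $x_e=y+O(\beta^2)$ and $g_e^-=-\gamma y+O(\beta^2)$. Let $U_e=\bar B_{\beta^{3/2}}(-\gamma y)$, and define $z$ by $\gamma Y(z-x_e)=g_e$, so that $z=O(\beta^{3/2})$. For each $p\in\mathcal P$ there is one child of type III, with weight $\gamma(2\ell)^{-n}$ and position $z+\delta p$. Then $g_e^+=g_e+O(\delta)$, so $g_e+g_e^--g_e^+$ is within $\beta^{3/2}/2$ of the center of $U_e$.

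\textit{Type III, with label $p$.} By the previous step, $|g_e^-+\gamma\ell^{3/2}Y_p|\leq2$. Let $U_e=\bar B_3(-\gamma\ell^{3/2}Y_p)$. By \eqref{grid}, $1\leq|g_e|\leq C\ell^{3/2}$. There is one child $e'$, of type I, placed so that $\beta^{2n}Y(x_{e'}-x_e)=g_e$. Thus $g_e^+=g_e$. We have $|x_{e'}-x_e|\leq\beta^2$, so $|x_{e'}|\leq\beta$, as the induction requires. Moreover,
$$
|g_{e'}^-|=\gamma(2\ell)^{-n}\beta^{-2n}|g_e|\leq C\beta^{-2n}\ell^{3/2-n}\leq\beta^2/2.
$$

All these bounds are uniform in $e$ and $g$, so the three properties hold for $d$ small.
\end{proof}

From now until Remark \ref{summary}, assume that some compact set has positive capacity. Around each point of $D$, choose coordinates $x\in B_{6\rho}$ in which the metric of $\Sigma$ is standard at the origin. Taking maxima of admissible functions shows that the capacity is subadditive. Hence $\capa(\bar B_\rho)>0$ for one of these charts, which we fix. We may assume $B_{5\rho}\subset D_1$. Put $\nu_0=\nu(0)$, and write $\partial w$ for the gradient in coordinates.

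In \textit{rescaled coordinates}, $(x,s)$ denotes the point with coordinates $(\ep x,\ep s)$, and we multiply the metric of $D\times\rr$ by $\ep^{-2}$. The resulting metrics $G_\ep$ do not depend on $s$. As $\ep\to0$ they converge smoothly on compact sets to a constant metric $G_0$, which is standard on $\{s=0\}$.

Write $F(\nabla w)\,d\mathrm{vol}_D=\nu_0^2F_1(x,\partial w)\,dx$ in the original chart. For $\ep\geq0$ put $F_\ep(x,q)=F_1(\ep x,q)$, $A_\ep=\partial_qF_\ep$, and $Q_\ep w=\dv A_\ep(x,\partial w)$, with the Euclidean divergence. By \eqref{intr},
\begin{equation}\label{taylor}
F_0(q)=\tfrac12|q|^2+O(|q|^3),\qquad A_0(q)=q+O(|q|^2).
\end{equation}
The equation $Q_\ep w=f$ is equivalent to $Q\tilde w=\tilde f$, where $\tilde w(\ep x)=\ep w(x)$ and the measure $\tilde f\,d\mathrm{vol}_D$ corresponds to $\nu_0^2\ep^{n-1}f\,dx$.

Fix $\alpha\in(0,1)$ and an integer $J$ larger than the number of children of any vertex. A \textit{source} is a sum $f=\sum_jf_j(\cdot-z_j)$ of at most $J$ terms, where $f_j$ is supported in $\bar B_1$ and $\|f_j\|_{C^\alpha}\leq\mu$. We put $m_j=\omega^{-1}\int f_j$ and $\varrho(x)=1+\min_j|x-z_j|$.

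\begin{claim}\label{flat}
If $\mu$ is small, then for every source $f$ the equation $Q_0w=f$ has a unique solution $w=P[f]$ on $\rr^n$ with bounded gradient, at most logarithmic growth, and $w(0)=0$. With constants independent of the source, $|\partial w|\leq C\varrho^{1-n}$ and
\begin{equation}\label{exp}
\Big|\partial w-\sum_jm_jY(\cdot-z_j)\Big|\leq C_1\varrho^{\frac12-n}\qquad\text{where }\varrho\geq3.
\end{equation}
As the mutual distances of the centers tend to infinity, $w(z_j+\cdot)-w(z_j)-P[f_j]\to0$ in $C^\infty_{loc}(\rr^n\setminus\bar B_1)$, uniformly in the source.
\end{claim}

\begin{proof}
Let $\mathcal X_b$ be the space of vector fields with finite norm $\sup_x\varrho(x)^b\|X\|_{C^\alpha(B_1(x))}$. The singular integral operator $\mathcal R=\partial\Delta^{-1}\dv$ maps $\mathcal X_n$ to $\mathcal X_{n-1/2}$, with norm bounded independently of the centers. This follows from the local Schauder estimate and
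$$
\int_{\rr^n}(1+|x-y|)^{-n}(1+|y|)^{-n}dy\leq C(1+|x|)^{-n}\log(2+|x|).
$$
The field $Y*f$ has norm $O(\mu)$ in $\mathcal X_{n-1}$. By \eqref{taylor} and $2(n-1)\geq n$, the map
$$
X\longmapsto\omega^{-1}Y*f-\mathcal R\big(A_0(X)-X\big)
$$
is a contraction of a small ball of $\mathcal X_{n-1}$. Its fixed point is the gradient of a solution. It satisfies \eqref{exp} because $\omega^{-1}Y*f_j=m_jY+O(|x|^{-n})$.

The difference of two solutions with bounded gradient solves a linear, uniformly elliptic equation in divergence form. If it grows at most logarithmically, it is constant, by the De Giorgi--Nash estimate on large balls. This gives uniqueness. For the last assertion, take a sequence of sources, and a subsequence along which $f_j$ converges uniformly to some $f_*$. By Schauder estimates and uniqueness, both $w(z_j+\cdot)-w(z_j)$ and $P[f_j]$ converge to $P[f_*]$.
\end{proof}

By the implicit function theorem, $f\mapsto\partial P[f]\in\mathcal X_{n-1}$ is smooth for fixed centers. We take $\mu$ so small that all this also holds with $\alpha/2$ in place of $\alpha$.

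We now construct the sheets. Choose a smooth function $V_k\not\equiv0$ on $\hat D_k$ with $V_k\geq|\nabla\eta_k|$ and $V_k=0$ on $D_k$.

\begin{claim}\label{sheet}
If $\mu$ is small, the following holds for every $L\geq1$ and all $\ep<\ep_0(L)$. For every $k$ and every source $f$ with centers in $B_{2L}$ and $\int f<0$, the equation
\begin{equation}\label{sheeteq}
Q\tilde w=V_k\tilde w+\tilde f
\end{equation}
has a unique solution on $\hat D_k$. It satisfies $|\tilde w|\leq2$ outside $B_\rho$ and $|\partial\tilde w|\leq C$ on $B_{4\rho}$, and it depends continuously in $C^2$ on the source in the uniform norm. As $\ep\to0$, its rescaling $w$ satisfies $w-w(0)-P[f]\to0$ in $C^2_{loc}(\rr^n)$, and smoothly away from the balls $\bar B_1(z_j)$, uniformly in $k$ and $f$.
\end{claim}

\begin{proof}
By Lemma \ref{grad}, there is $C_0$ such that $|\partial\tilde w|\leq C_0$ on $\bar B_{4\rho}\setminus B_{2\rho}$ whenever $Q\tilde w=0$ and $|\tilde w|\leq2$ on $B_{5\rho}\setminus\bar B_\rho$. Take $\ep$ so small that $\tilde f$ is supported in $B_{\rho/4}$. Consider a solution of \eqref{sheeteq} with
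\begin{equation}\label{boot}
|\partial\tilde w|\leq C_0+1\quad\text{on }\bar B_{4\rho}.
\end{equation}
We will show that this inequality is strict.

We use truncations, as is usual for $L^1$ data \cite{BG}. Let $\Theta$ be the truncation to an interval $[t_1,t_2]$. Testing with $\Theta(\tilde w)-\Theta(0)$, and with approximations of the sign of $\tilde w$, gives
\begin{equation}\label{trunc}
\int_{\{t_1<\tilde w<t_2\}}\langle A(\nabla\tilde w),\nabla\tilde w\rangle\leq(t_2-t_1)\|\tilde f\|_1,\qquad\int V_k|\tilde w|\leq\|\tilde f\|_1.
\end{equation}
Here $\|\tilde f\|_1\leq C\mu\ep^{n-1}$ and $\|\tilde f\|_\infty\leq C\mu/\ep$.

By \eqref{boot}, the equation is uniformly elliptic on $B_{4\rho}$. Let $c$ be a median of $\tilde w$ on a ball $B_{2r}(y)\subset B_{4\rho}$. The Poincar\'e inequality for the truncation of $\tilde w-c$ at $\pm\tau$, together with \eqref{trunc}, shows that the subset of this ball where $|\tilde w-c|>\tau$ has measure at most $Cr^2\|\tilde f\|_1/\tau$. So the mean of $|\tilde w-c|^{1/2}$ on the ball is at most $C(r^{2-n}\|\tilde f\|_1)^{1/2}$. Moser's local bound with exponent $1/2$ \cite[Theorem 4.1]{HL} now gives
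\begin{equation}\label{osc}
\osc_{B_r(y)}\tilde w\leq C\big(r^{2-n}\|\tilde f\|_1+r^2\|\tilde f\|_\infty\big),\qquad
\osc_{\bar B_r\setminus B_{r/2}}\tilde w\leq Cr^{2-n}\|\tilde f\|_1,
\end{equation}
the second when $r\leq2\rho$ and $\tilde f$ is supported in $B_{r/4}$. In particular, $\osc_{\partial B_\rho}\tilde w\leq1$ for small $\ep$.

We have $\max_{\partial B_\rho}\tilde w>0$. Otherwise $\tilde w\leq0$ outside $B_\rho$ by the maximum principle, whereas $\int V_k\tilde w=-\int\tilde f>0$. We also have $\min_{\partial B_\rho}\tilde w<1$. Otherwise the function equal to $1$ on $B_\rho$ and to $\eta_k\min(\tilde w^+,1)$ elsewhere is admissible for $\bar B_\rho$. Then convexity, \eqref{elem} and \eqref{trunc} give
$$
\capa(\bar B_\rho)\leq\int_{\{0<\tilde w<1\}}F(\nabla\tilde w)+2\int|\nabla\eta_k||\tilde w|\leq3\|\tilde f\|_1,
$$
which is false for small $\ep$. Thus $|\tilde w|\leq2$ on $\partial B_\rho$, and hence outside $B_\rho$. So $|\partial\tilde w|\leq C_0$ on $\bar B_{4\rho}\setminus B_{2\rho}$.

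By \eqref{osc} with $r=\ep$, the rescaling $w$ has oscillation at most $C\mu$ on unit balls centered in $B_{2\rho/\ep}$. By \eqref{boot} and \cite[Theorem 13.1]{GT}, its gradient satisfies a uniform interior H\"older estimate on them. Interpolation gives $|\partial\tilde w|<1$ on $B_{2\rho}$ if $\mu$ is small, independently of $L$, $\ep$ and $k$. So \eqref{boot} is strict.

Consider the set of $\theta\in[0,1]$ for which the equation with source $\theta f$ has a solution satisfying \eqref{boot}. It contains $0$, and it is open by Lemma \ref{closed} and what we have just proved. It is closed by our bounds, Lemma \ref{grad} outside $\bar B_\rho$, and elliptic estimates. This proves existence. Uniqueness follows from comparison, and continuity from uniqueness and compactness.

Finally, along any sequence with $\ep\to0$, a subsequence of the sources converges to some $f_*$, and $w-w(0)$ converges to a solution of $Q_0w=f_*$ with bounded gradient. By the second estimate in \eqref{osc}, the limit has bounded oscillation on dyadic annuli. So it is $P[f_*]$, which is also the limit of $P[f]$.
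\end{proof}

We turn to the necks. Let $\cat$ be a catenoid of the Euclidean space $(\rr^{n+1},G_0)$, centered at $0$, with axis orthogonal to $\{s=0\}$. If $\cat$ is small, its part over $\{|x|\geq1/4\}$ consists of two graphs $s=h^\pm(x)$ with $h^-<h^+$, and $h^\pm\to0$ in $C^\infty_{loc}$ as $\cat$ shrinks. By conservation of the flux of $\partial_s$, the fluxes of $A_0(\partial h^\pm)$ across $\partial B_1$ are $\pm\omega m$ for some $m>0$. By scaling, every small $m$ occurs.

Choose a smooth transverse field $T$ along $\cat$, equal to $\pm\partial_s$ on these two graphs, and the unit normal $N$ with $\langle T,N\rangle>0$. Let $\cat_R=\cat\cap\{|x|\leq R\}$. For small $v\in C^{2,\alpha}(\cat_R)$, let $\cat(v)$ be the displacement of $\cat_R$ by $vT$, and let $H(v)$ be its mean curvature. Its ends are the graphs of $h_v^\pm=h^\pm\pm v$.

Fix smooth cutoffs $\chi,\chi_1$, with $\chi=0$ on $B_{1/2}$, $\chi=1$ outside $B_{3/4}$, $\chi_1=1$ on $B_{3/4}$, and $\chi_1=0$ outside $B_1$. Define
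$$
f^\pm(v)=\chi_1Q_0(\chi h_v^\pm).
$$
Then $\int f^\pm(0)=\pm\omega m$. We use the three catenoids with $m=\kappa a_e$, where $\kappa$ is so small that $\|f^\pm(0)\|_{C^\alpha}<\mu/2$. By uniqueness, $P[f^\pm(0)]=\chi h^\pm$. We then fix $R>3$ with
\begin{equation}\label{R}
C_1R^{-1/2}\leq\kappa a_e/4\quad\text{for all }e.
\end{equation}

Let $Z_1,\dots,Z_{n+2}$ be the Jacobi fields of $\cat$ given by $\partial_{x_1},\dots,\partial_{x_n},\partial_s$ and the dilation. They are analytic and linearly independent. Fix a smooth function $\psi\geq0$, $\psi\not\equiv0$, supported in $\cat\cap\{|x|<1/4\}$. The matrix $(\int\psi Z_iZ_j)$ is then positive definite. For $\xi=(v,\lambda,c^+,c^-)$ near $0$ in $C^{2,\alpha}(\cat_R)\times\rr^n\times\rr^2$, set
$$
\Psi(\xi)=\Big(H(v)-\psi\sum_{i=1}^n\lambda_iZ_i,\ \ \big(h_v^\pm-c^\pm-P[f^\pm(v)]\big)\big|_{\partial B_R},\ \ \Big(\int\psi\langle T,N\rangle vZ_j\Big)_{j\leq n+2}\Big).
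$$
This is a smooth map into $C^\alpha(\cat_R)\times C^{2,\alpha}(\partial\cat_R)\times\rr^{n+2}$, and $\Psi(0)=0$.

\begin{claim}\label{neck}
The differential $\mathcal L=d\Psi(0)$ is an isomorphism, for each of the exponents $\alpha$ and $\alpha/2$.
\end{claim}

\begin{proof}
The term involving $P$ has compact differential, by interior regularity near $\partial B_R$. So $\mathcal L$ is a compact perturbation of the Dirichlet problem for the Jacobi operator $\mathcal J$, with $n+2$ extra unknowns and $n+2$ extra equations. It has index zero.

Suppose $\mathcal L\xi=0$. Put $\bar v=\langle T,N\rangle v$ and $Z=\sum_{i\leq n}\lambda_iZ_i$, so that $\mathcal J\bar v=\psi Z$. Let $Q'$ be the linearization of $Q_0$ at $\chi h^\pm$, and let $\dot w^\pm$ be the derivative of $P[f^\pm(\cdot)]$ at $0$ in the direction $v$. Since $Q'v=0$ for $3/4\leq|x|\leq R$, we have $Q'\dot w^\pm=\chi_1Q'(\pm\chi v)=Q'(\pm\chi v)$ on $B_R$. The boundary condition and the maximum principle give $\pm\chi v=\dot w^\pm+c^\pm$ on $B_R$.

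Thus $\bar v$ extends to a solution of $\mathcal J\bar v=\psi Z$ on all of $\cat$, with $\bar v=O(\log r)$ and $|\nabla\bar v|=O(r^{1-n})$, where $r=|x|$. As $Z=O(r^{1-n})$ and $|\nabla Z|=O(r^{-n})$, Green's formula gives $\int\psi Z^2=0$. So $\lambda=0$, and $\bar v$ is a Jacobi field.

Expand $\bar v$ in spherical harmonics about the axis. In degree $0$ the solutions come from the axial translation and the dilation. In degree $1$ they come from the other translations, whose radial profile is positive and of order $r^{1-n}$, and from rotations, which grow linearly. In degree $l\geq2$, a solution of at most logarithmic growth is $O(r^{2-n-l})$ at both ends. Its quotient by the positive profile tends to zero at both ends, so it vanishes by the maximum principle. Hence $\bar v$ is a combination of the $Z_j$. The last component of $\mathcal L\xi=0$ gives $v=0$, and then $c^\pm=0$.
\end{proof}

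We now choose $\sigma>0$ small, then $L$ large, then $\ep$ small. None of these choices will depend on $e$ or $k$. First, by Claim \ref{neck} we can arrange, for each of the three catenoids, that
\begin{equation}\label{newton}
\|\xi-\mathcal L^{-1}\Psi(\xi)\|\leq\sigma/2\quad\text{whenever }\|\xi\|\leq\sigma.
\end{equation}
Let $\mathcal K$ be the set of families $(\xi_e,g_e)$ indexed by the tree, where $g_e\in U_e$, and $\xi_e=(v_e,\lambda_e,c_e^\pm)$ refers to the catenoid with $m=\kappa a_e$ and satisfies $\|\xi_e\|\leq\sigma$. With the $C^{2,\alpha/2}$ topology on each $v_e$ and the product topology, $\mathcal K$ is compact and convex.

Fix $k$ and a point of $\mathcal K$. Center the neck $\cat(v_e)$ at $z_e=Lx_e(g)$ in rescaled coordinates. Define $H_e$ and $f_e^\pm$ like $H(v_e)$ and $f^\pm(v_e)$, but using $G_\ep$ and $Q_\ep$ around $z_e$. For small $\ep$ we have $\|f_e^\pm\|_{C^\alpha}\leq\mu$ and
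$$
m_e^\pm:=\omega^{-1}\int f_e^\pm=\pm\kappa a_e+O(\sigma).
$$
The \textit{upper sheet} $w_e^+$ of $e$ is the solution given by Claim \ref{sheet} for the source
$$
f_e^+(\cdot-z_e)+\sum_{e'\text{ child of }e}f_{e'}^-(\cdot-z_{e'}),
$$
whose integral is negative by Claim \ref{tree}. The \textit{lower sheet} $w_e^-$ is the upper sheet of the parent of $e$. For the root, it is the solution with source $f_e^-(\cdot-z_e)$.

Define $\Psi_e$ like $\Psi(\xi_e)$, with $H_e$ in place of $H(v_e)$ and $w_e^\pm(z_e+\cdot)-w_e^\pm(z_e)$ in place of $P[f^\pm(v_e)]$.

\begin{claim}\label{fix}
For each $k$, there is a point of $\mathcal K$ at which $\Psi_e=0$ and $\lambda_e=0$ for all $e$.
\end{claim}

\begin{proof}
Let $N_e$ be the unit normal of the neck for $G_\ep$, and define $\Lambda_e\in\rr^n$ by
$$
\Lambda_{e,i}=\int_{\cat(v_e)}\psi\sum_{j=1}^n\lambda_{e,j}Z_j\,\langle N_e,\partial_{x_i}\rangle.
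$$
The matrix taking $\lambda_e$ to $\Lambda_e$ is close to $(\int\psi Z_iZ_j)_{i,j\leq n}$, so it is invertible. Let $\pi_e$ be the nearest point projection onto $U_e$, and consider the map
$$
(\xi_e,g_e)\longmapsto\big(\xi_e-\mathcal L^{-1}\Psi_e,\ \pi_e(g_e+\Lambda_e)\big).
$$
By Claims \ref{flat} and \ref{sheet}, $\Psi_e-\Psi(\xi_e)$ is uniformly as small as we wish when $L$ is large and then $\ep$ is small. By \eqref{newton}, the map sends $\mathcal K$ into itself. Each $\Psi_e$ is continuous in the uniform norm and bounded in the H\"older norms of exponent $\alpha$, so it is continuous in those of exponent $\alpha/2$. Hence the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point, at which $\Psi_e=0$ for all $e$.

At this point $H_e=0$ on the ends of the neck. So $\chi h_{v_e}^\pm$ and $w_e^\pm(z_e+\cdot)$ solve the same equation on $B_R$, with right-hand side $f_e^\pm$. They differ by a constant on $\partial B_R$. Therefore
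\begin{equation}\label{match}
w_e^\pm(z_e+\cdot)-\chi h_{v_e}^\pm\quad\text{is constant on }B_R.
\end{equation}
After vertical translations, the neck and the parts of its two sheets over $B_{dL/2}(z_e)\setminus B_1(z_e)$ form a hypersurface $S_e$ with mean curvature $\psi\sum_j\lambda_{e,j}Z_j$.

Let $\zeta_0$ be a radial cutoff, equal to $1$ near $\bar B_{d/4}$ and supported in $B_{d/2}$, and put $\zeta(x)=\zeta_0((x-z_e)/L)$. The first variation formula gives $\Lambda_{e,i}=-\int_{S_e}\dv_{S_e}(\zeta\partial_{x_i})$. Replacing $G_\ep$ by $G_0$ changes this integral by a term $o(1)$, which tends to zero with $\ep$ for fixed $L$. For $G_0$, the integrand vanishes where $\zeta$ is locally constant. The area integrand of a graph is $\nu_0^2F_0(\partial w)$ plus an affine function of $\partial w$, and the latter contributes nothing after integration by parts. Thus
\begin{equation}\label{force}
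\Lambda_{e,i}=-\nu_0^2\sum_{w=w_e^\pm}\int\big(F_0(\partial w)\,\partial_i\zeta-\partial_iw\,A_0(\partial w)\cdot\partial\zeta\big)\,dx+o(1).
\end{equation}
By \eqref{exp} and Claim \ref{sheet}, for $d/4\leq|y|\leq d/2$,
$$
L^{n-1}\partial w_e^\pm(z_e+Ly)=X^\pm(y)+O(L^{-1/2})+o(1),\qquad X^\pm=m_e^\pm Y+b^\pm.
$$
Here $b^\pm$ is the field of the other necks on the sheet. It is the gradient of a harmonic function on $B_d$, and $b^\pm(0)=\kappa g_e^\pm+O(\sigma)$.

For $X=X^\pm$, the tensor $\frac12|X|^2\delta_{ij}-X_iX_j$ is divergence free on $B_d\setminus\{0\}$. So the following integral is unchanged when we shrink $\zeta_0$ by dilations, and in the limit we find
$$
\int\big(\tfrac12|X|^2\partial_i\zeta_0-X_i\,X\cdot\partial\zeta_0\big)\,dy=\omega\,m_e^\pm\,b_i^\pm(0);
$$
the terms quadratic in $Y$ integrate to zero by symmetry. With \eqref{taylor} and \eqref{force}, this gives
$$
\Lambda_e=\nu_0^2\omega\kappa^2a_eL^{1-n}\,(g_e^--g_e^++r_e),\qquad r_e=O(\sigma)+O(L^{-1/2})+o(1).
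$$
We choose the parameters so that $|r_e|<d$. By Claim \ref{tree}, the point $y_e=g_e+g_e^--g_e^++r_e$ lies in $U_e$. Since $g_e=\pi_e(g_e+\Lambda_e)$, we have $\Lambda_e\cdot(y_e-g_e)\leq0$. But $\Lambda_e$ is a positive multiple of $y_e-g_e$. Hence $\Lambda_e=0$, and so $\lambda_e=0$.
\end{proof}

Now let $k\to\infty$, keeping $\ep$ fixed. We use the compactness of $\mathcal K$, the bounds of Claim \ref{sheet}, and Lemma \ref{grad}. Along a diagonal subsequence, all necks converge in $C^2$ and all sheets converge in $C^2_{loc}(D)$. The limit necks are minimal. The limit sheets are graphs over $D$, minimal outside their balls $B_1(z_e)$, on which $|s|$ is bounded by one common constant. The relations \eqref{match} still hold.

Remove from each sheet its balls $B_1(z_e)$. Since a tree has no cycles, we can translate the sheets and necks vertically, one generation after another, so that they agree over the annuli $B_R(z_e)\setminus B_1(z_e)$. We obtain a connected immersed minimal hypersurface $S$ of $D\times\rr$, without boundary.

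\begin{claim}\label{proper}
$S$ is properly immersed in $D\times\rr$, and $s$ is bounded below on $S$.
\end{claim}

\begin{proof}
Fix a unit vector $\mathbf e$, and measure the height of each sheet over the point $z_*=4L\mathbf e$. By Claim \ref{sheet}, we may compute with $P[f]$ in place of the sheet, with an error $o(1)$ as $\ep\to0$. By \eqref{exp} and \eqref{R}, for $R\leq r\leq dL/3$,
$$
\pm\frac{d}{dr}\,w_e^\pm(z_e+r\mathbf e)\geq\frac{\kappa a_e}{4}\,r^{1-n}-CL^{1-n}-o(1).
$$
The point $z_e+(dL/3)\mathbf e$ can be joined to $z_*$ by a path of length at most $CL$ that stays at distance at least $dL/3$ from the centers of the sheet. On this path $|\partial P[f]|\leq CL^{1-n}$. Hence
$$
\pm\big(w_e^\pm(z_*)-w_e^\pm(z_e+R\mathbf e)\big)\geq\frac{\kappa a_e}{4}\int_R^{dL/3}r^{1-n}dr-CL^{2-n}-o(1).
$$
For $L$ large and $\ep$ small, the right side exceeds a positive constant independent of $e$. Indeed, the integral tends to infinity with $L$ if $n=2$, and $L^{2-n}\to0$ if $n\geq3$. Also $h_{v_e}^+>h_{v_e}^-$ on $\partial B_R$ for small $\sigma$. So in $S$ the height of the upper sheet of each neck exceeds that of its lower sheet by at least a fixed positive amount.

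Each generation is finite, and $s$ has uniformly bounded oscillation on each sheet and each neck. Thus every region $\{s\leq c\}$ meets only finitely many of these pieces. Each piece is properly immersed, and the claim follows.
\end{proof}

\begin{remark}\label{summary}
An upward translate of $S$ lies above $\Sigma$. It is not a translate of $\Sigma$, since it contains necks. So $\Sigma$ fails to have the upper half-space property whenever some compact set has positive capacity.
\end{remark}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{main}]
Remark \ref{summary} shows that (i) implies (ii).

Assume (ii), and let $w$ be bounded with $Qw\leq0$ and $\inf w=0$. If $\varphi$ is admissible for $K$, then $(\varphi-w)^+$ has compact support, so $\int_{\{\varphi>w\}}\langle A(\nabla w),\nabla\varphi-\nabla w\rangle\geq0$. By the convexity of $F$,
\begin{equation}\label{liou}
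\int_{K\cap\{w<1\}}F(\nabla w)\leq\int_{\{\varphi>w\}}F(\nabla w)\leq E(\varphi).
\end{equation}
Hence $\nabla w=0$ on the nonempty set $\{w<1\}$. As $D$ is connected, $w$ is constant. This proves (iii).

Assume (iii), and let $S$ be a connected, properly immersed minimal hypersurface above $\Sigma$. As in \cite{HM,RSS,Me}, we look for barriers converging to a translate of $\Sigma$. Translate $S$ so that $\inf_Ss=0$. If the infimum is attained, the maximum principle and properness give $S=\Sigma$. Suppose it is not. Take a small closed ball $B\subset D_1$. By properness, there is $\tau>0$ with $s\geq\tau$ on $S\cap(B\times\rr)$.

Let $\zeta\geq0$, $\zeta\not\equiv0$, be smooth and supported in $B$. Take $b_k\in C_c^\infty(D_{k+1},[0,\tau])$ equal to $\tau$ on $D_k$, and now put $V_k=(k^{-2}+(Qb_k/\tau)^2)^{1/2}$. By Lemma \ref{closed}, there is a solution on $\hat D_k$ of
$$
Qw_k=V_k(w_k+\tau)+\zeta(w_k-\tau),\qquad|w_k|\leq\tau.
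$$
Since $b_k$ is a supersolution, $w_k\leq0$ on $\partial D_{k+1}$. The strong maximum principle gives $w_k>-\tau$, so $Qw_k>0$ outside $B$.

Then $s\geq w_k$ on $S\cap(\bar D_{k+1}\times\rr)$. Otherwise, by properness, $s-w_k$ would have a negative minimum there, necessarily over $D_{k+1}\setminus B$. At that point $S$ would touch from above a graph of positive mean curvature, which is impossible.

Since $V_k=1/k$ on $D_k$, Lemma \ref{grad} shows that a subsequence of $w_k$ converges smoothly on compact sets. The limit is a bounded solution of $Qw=\zeta(w-\tau)\leq0$. By (iii) it is constant, so it equals $\tau$. Thus $s\geq\tau$ on $S$, contradicting $\inf_Ss=0$.
\end{proof}

\section{Applications}

In this section, we deduce the other results stated in the introduction. Recall that $\Sigma$ is parabolic if every compact set has admissible functions with arbitrarily small Dirichlet integral on $\Sigma$.

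\begin{proof}[Proof of Corollary \ref{par}]
By \eqref{dir} and Theorem \ref{main}, applied to $u$ and $-u$, the graph $\Sigma$ has both half-space properties. A component of the part of $S$ over $D$ is properly immersed in $D\times\rr$ and lies on one side of $\Sigma$. So its image is a translate of $\Sigma$. As this translate is closed in $M\times\rr$, the component is open and closed in $S$, and hence is all of $S$.

For completeness, we check that an ideal Scherk graph is parabolic (compare \cite{CR,GR}). It is closed, hence complete, and $D$ has finite area by the Gauss--Bonnet formula. Let $B_r$ denote the ball of radius $r$ about a fixed point of $M$. Let $\zeta$ be a cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\zeta|\leq1/r$. Test the minimal surface equation with $\zeta$ times the truncation of $u$ at $\pm r$. Since $|\nabla u|/W\leq1$,
$$
\int_{D\cap B_r\cap\{|u|<r\}}\frac{|\nabla u|^2}{W}\leq\mathrm{Area}(D)+r\,\mathrm{Length}(\partial D\cap B_{2r})\leq C(1+r^2).
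$$
As $W\leq1+|\nabla u|^2/W$, the graph has quadratic area growth, and so it is parabolic \cite{CY}.
\end{proof}

\begin{remark}\label{product}
Let $\Sigma$ be an ideal Scherk graph over $D$, and let $j=1$ or $2$. The minimal graph $\Sigma\times\rr^j$ over $D\times\rr^j$ is a Hadamard manifold of dimension at least $3$, so it is not parabolic. Still, it has both half-space properties. Indeed, for admissible functions $\varphi_1$ on $D$ and $\varphi_2$ on $\rr^j$, \eqref{dir} gives
$$
2E(\varphi_1\varphi_2)\leq\mathrm{Area}(D)\int_{\rr^j}|\nabla\varphi_2|^2+\int_{\rr^j}\varphi_2^2\int_\Sigma|\nabla^\Sigma\varphi_1|^2.
$$
We make this small by choosing first $\varphi_2$ and then $\varphi_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{crit}]
In both cases $\Sigma$ has Ricci curvature bounded below, and $\nu(x)\leq C\nu(y)$ whenever $d_\Sigma(x,y)\leq4$. This is clear in case (b). In case (a), we use that a complete, two-sided, stable minimal surface in a complete $3$-manifold of bounded curvature has bounded second fundamental form \cite{RST}. So the curvature of $\Sigma$ and the potential of its Jacobi operator are bounded. The Harnack inequality then applies to the Jacobi field $\nu$, pulled back by the exponential map.

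Put $I(\varphi)=\int_\Sigma\nu^2\min(|\nabla^\Sigma\varphi|,|\nabla^\Sigma\varphi|^2)$. The coefficient on the right of \eqref{intr} is at least $\nu^2r^2/(2+3r)$, and it is at most $\nu^2r^2$ when $r\leq1/2$. Hence
\begin{equation}\label{comp}
I(\varphi)\leq5E(\varphi),\qquad E(\varphi)\leq\int_\Sigma\nu^2|\nabla^\Sigma\varphi|^2\quad\text{if }|\nabla^\Sigma\varphi|\leq\tfrac12.
\end{equation}

We now average at unit scale, following Kanai \cite{Kan}; Ding \cite{D} also uses averaging to compare the two capacities of a slice. Take a maximal $1$-separated set $\{p_i\}\subset\Sigma$ and a uniformly Lipschitz partition of unity $\psi_i$ subordinate to the balls $B_2(p_i)$. For $0\leq\varphi\leq1$, let $\varphi^*=\sum\varphi_i\psi_i$, where $\varphi_i$ is the mean of $\varphi$ on $B_2(p_i)$. If $\varphi$ is admissible for the closed $4$-neighborhood of $K$, then $\varphi^*$ is admissible for $K$.

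The lower Ricci bound gives volume doubling and the $L^1$ Poincar\'e inequality on balls of bounded radius \cite{B}. Therefore
$$
|\nabla^\Sigma\varphi^*|(x)\leq C_2\min\Big(1,\ \frac1{|B_4(x)|}\int_{B_4(x)}|\nabla^\Sigma\varphi|\Big).
$$
Split the integral according to whether $|\nabla^\Sigma\varphi|\leq1$, and use $\min(1,a+b)^2\leq2a^2+2b$. The Cauchy--Schwarz inequality, Fubini's theorem, and the bound on the ratios of $\nu$ give
\begin{equation}\label{smooth}
\int_\Sigma\nu^2|\nabla^\Sigma\varphi^*|^2\leq C\,I(\varphi).
\end{equation}
By \eqref{comp} and \eqref{smooth}, condition (ii) implies that $\Sigma$ is critical. Conversely, if $\Sigma$ is critical and $\theta=1/(2C_2)$, the same inequalities make $E(\theta\varphi^*)$ arbitrarily small. The argument for \eqref{liou}, with $\theta\varphi^*$ and $\{w<\theta\}$, then gives (iii). Criticality is unchanged when $u$ is replaced by $-u$, so the first assertion follows from Theorem \ref{main}.

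Finally, assume (a), with $D$ simply connected and $\Sigma$ not critical. Then $\Sigma$ is not parabolic, so it is conformally the unit disk. Let $h$ be the real part of the conformal coordinate. By the second inequality in \eqref{dir}, $\int_D|\nabla h|^2/W<\infty$. Extend $h$ from $\bar D_{k+2}$ to $\hat D_k$ with $|h|\leq1$. Choose $\delta_k\in(0,1)$ with $\delta_k\to0$ and $\delta_k\int|\nabla\eta_k|\to0$.

Take smooth functions $b_k^\pm$ equal to $\pm2$ near $\bar D_k$ and to $h\pm\delta_k$ outside $D_{k+1}$, with $\pm(b_k^\pm-h)\geq\delta_k$. Take a smooth $V_k\not\equiv0$, vanishing on $D_k$, with $V_k\geq|Qb_k^\pm|/\delta_k$. Let $w_k$ solve $Qw_k=V_k(w_k-h)$. Then $|w_k|\leq1$, and comparison with $b_k^\pm$ gives $|w_k-h|\leq\delta_k$ outside $D_{k+1}$. A subsequence converges smoothly on compact sets to a bounded solution of $Qw=0$. It remains to show that $w$ is not constant.

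Suppose $w\equiv c$, and put $I_k=\int\eta_k\langle A(\nabla w_k),\nabla w_k\rangle$. Test the equation with $\eta_k(w_k-h)$ and use \eqref{elem}. For every compact $K$ we get
$$
I_k\leq\int\eta_k\langle A(\nabla w_k),\nabla h\rangle+o(1)\leq\frac{I_k}2+\int_{D\setminus K}\frac{|\nabla h|^2}{W}+o(1).
$$
Hence $I_k\to0$.

At most two points of the unit circle have real part $c$. Given $K$, a logarithmic cutoff provides a Lipschitz function $\zeta$ on the closed disk, with values in $[0,1]$, equal to $1$ on $K$ and to $0$ near these points, and with arbitrarily small Dirichlet integral. For some $\delta\in(0,1)$, we have $|h-c|>3\delta$ on the part of the support of $\zeta$ near the circle. So for large $k$ the function
$$
\varphi_k=\min\big(\zeta,\ (2-|w_k-c|/\delta)^+\big)
$$
vanishes on $\partial D_{k+1}$ and equals $1$ on $K$. Extended by zero outside $D_{k+1}$, it is admissible for $K$. The pointwise form of \eqref{comp} and \eqref{elem} give
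$$
I(\varphi_k)\leq\int_\Sigma|\nabla^\Sigma\zeta|^2+5\delta^{-2}I_k.
$$
By \eqref{smooth}, $\Sigma$ is critical, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BG} L. Boccardo and T. Gallou\"et, \textit{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).
\bibitem{B} P. Buser, \textit{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \textit{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).
\bibitem{CR} P. Collin and H. Rosenberg, \textit{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. 172 (2010).
\bibitem{CMMR} G. Colombo, M. Magliaro, L. Mari, and M. Rigoli, \textit{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, arXiv:1911.12054.
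\bibitem{DMR} B. Daniel, W. H. Meeks III, and H. Rosenberg, \textit{Half-space theorems for minimal surfaces in Nil$_3$ and Sol$_3$}, arXiv:1005.3963.
\bibitem{D} Q. Ding, \textit{Capacity for minimal graphs over manifolds and the half-space property}, arXiv:2306.15137.
\bibitem{FP} S. Fakhi and F. Pacard, \textit{Existence result for minimal hypersurfaces with a prescribed finite number of planar ends}, Manuscripta Math. 103 (2000).
\bibitem{GR} J. A. G\'alvez and H. Rosenberg, \textit{Minimal surfaces and harmonic diffeomorphisms from the complex plane onto a Hadamard surface}, arXiv:0807.0997.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HL} Q. Han and F. Lin, \textit{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, 2011.
\bibitem{HM} D. Hoffman and W. H. Meeks III, \textit{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990).
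\bibitem{Kan} M. Kanai, \textit{Rough isometries and the parabolicity of Riemannian manifolds}, J. Math. Soc. Japan 38 (1986).
\bibitem{Kap} N. Kapouleas, \textit{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. 131 (1990).
\bibitem{Ko} N. Korevaar, \textit{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986).
\bibitem{Ma} L. Mazet, \textit{A general halfspace theorem for constant mean curvature surfaces}, arXiv:1007.2559.
\bibitem{MW} L. Mazet and G. A. Wanderley, \textit{A half-space theorem for graphs of constant mean curvature $0<H<\frac12$ in $\mathbb H^2\times\rr$}, arXiv:1411.4779.
\bibitem{Me} A. Menezes, \textit{A half-space theorem for ideal Scherk graphs in $M\times\rr$}, arXiv:1306.6305.
\bibitem{MT} F. Morabito and M. Traizet, \textit{Non-periodic Riemann examples with handles}, arXiv:1011.6539.
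\bibitem{RSS} H. Rosenberg, F. Schulze, and J. Spruck, \textit{The half-space property and entire positive minimal graphs in $M\times\rr$}, arXiv:1206.3499.
\bibitem{RST} H. Rosenberg, R. Souam, and E. Toubiana, \textit{General curvature estimates for stable $H$-surfaces in $3$-manifolds and applications}, J. Differential Geom. 84 (2010).
\bibitem{T} M. Traizet, \textit{An embedded minimal surface with no symmetries}, J. Differential Geom. 60 (2002).
\end{thebibliography}

\end{document}
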